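\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\Aut{\mathrm{Aut}}
\def\Ad{\mathrm{Ad}}
\def\inv{\mathrm{inv}}
\def\dc{/\!\!/}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Hilbert's Fifth Problem for Multivalued Groups\\
and the Kowalevski Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The structure of connected topological $n$-valued groups is determined.
Each of them is the double coset group of an ordinary topological group
by a finite subgroup, and this pair of groups is essentially unique.
Without connectedness, an open subgroup has this form. We assume no
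smoothness, local compactness, commutativity or uniqueness of inverses.
In particular, Hilbert's fifth problem has a positive solution for
$n$-valued groups: on a connected manifold, they all come from Lie
groups. It follows that the least $n$ for which the sphere $S^d$,
$d\ne3$, is an $n$-valued group equals $2^{d-1}$, and that the closed
simply connected manifolds which are two-valued groups are exactly $K$
and $S^2\times K$, with $K$ a compact simply connected Lie group.
Finally, the operation behind the Kowalevski change of variables and
the Poncelet theorem turns out to be, up to a homeomorphism, the only
continuous associative two-valued multiplication with a unit on $S^2$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to find all connected topological $n$-valued
groups. In \cite{Dra}, Dragovi\'c identified the fundamental equation
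of Kowalevski \cite{Kow} with the equation of a pencil of conics. He
recognized her change of variables as the operation of a two-valued
group $(\Gamma_2,\mathbb Z_2)$ on the Riemann sphere, and showed that
the associativity of this operation amounts to the Poncelet theorem for
triangles. This two-valued group is made from an ordinary group, the
elliptic curve $\Gamma_2$, by identifying $u$ with $-u$. One would like
to know whether associativity forces such an origin, or whether there
are continuous multivalued addition laws with no ordinary group behind
them. Our answer, Theorem \ref{th:main}, holds for all $n$ and in all
dimensions, finite or infinite:

\medskip
{\it Every connected topological $n$-valued group is the double coset
group $H\backslash G/H$ of a topological group $G$ by a finite subgroup
$H$.}
\medskip

Multivalued groups go back to Buchstaber and Novikov \cite{BN}; see
\cite{Buc} for a survey. One-dimensional formal laws were classified by
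Buchstaber for $n=2$ \cite{Buc75}, studied further by Kholodov
\cite{Kho}, and recently classified for all $n$, over integral domains
containing $\mathbb Q$, by Kornev \cite{Kor}. For symmetric polynomial
laws on the line with $n=2,3$ see \cite{BGR}, \cite{BK}. Hypergroups on
one-dimensional spaces were treated in \cite{Sch}, \cite{Zeu}. The work
closest to ours is that of Buchstaber, Gaifullin and Veselov
\cite{BGV}, complemented by Gaifullin \cite{Gai}. It classifies the
two-valued groups in which every element is its own unique inverse, in
the finitely generated case and in several topological classes. A
theory of $n$-valued Lie groups is proposed there as the most promising
next direction \cite[Section 17]{BGV}.

Two known facts show that the statement above has the right form.
Orbit spaces of finite groups of automorphisms are not enough:
Posadskiy \cite{Pos} found a connected double coset group which is not
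such an orbit space of a topological group. And connectedness cannot be
dropped: many finite $n$-valued groups are not double coset groups
\cite{VP}, and in Levine's example (see \cite{Kor}) even the inverse is
not unique. We show that these phenomena are discrete in nature, since
every topological $n$-valued group has an open double coset subgroup.

The proof rests on three observations. The first is a maximum
principle. Since multiplicities take only finitely many values, any
translation of an $n$-valued group can be undone by finitely many other
translations. This replaces the cancellation law, which is absent from
the axioms.

The second concerns the sets
$$
Z(s,s')=\{y:\ s,s'\in y*d\ \mbox{ for some } d\},\qquad s\ne s'.
$$
When they are small in a suitable sense, we call the $n$-valued group
{\bf generically free}. In that case, multiplication from the right is
single-valued as a map between two independent generic orbits, and the
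resulting maps produce the ordinary group $G$. The idea of recovering a
group from generic data is due to Weil \cite{We}, and is familiar in
model theory from Hrushovski's group configuration (see \cite{Pil}).
Our argument is also related to the proofs that certain finite
association schemes of small valency come from permutation groups
\cite{MP}, \cite{HKP}. We use no results from these works.

The third observation is that continuity makes all the sets $Z(s,s')$
nowhere dense in one and the same neighbourhood of the unit, and that
this property passes to products. Thus a connected $n$-valued group is
always generically free.

Section \ref{sec:prel} contains the definitions, the precise statement
and the maximum principle. Generically free groups are described in
Section \ref{sec:free}, and the proof of the structure theorem is
completed in Section \ref{sec:open}. In Section \ref{sec:lie} we deduce
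the $n$-valued version of Hilbert's fifth problem and ask which closed
manifolds are $n$-valued groups. At the end we return to the Kowalevski
change of variables.

\section{Multivalued groups and their translations}\label{sec:prel}

\subsection{Definitions and the structure theorem}

Denote by $(X)^n$ the $n$-th symmetric power of a set $X$. An {\it
$n$-valued multiplication} is a map
$$
X\times X\to (X)^n,\qquad x*y=[z_1,\dots,z_n].
$$
We regard $x*y$ as the probability measure $\frac1n(z_1+\dots+z_n)$ and
extend $*$ bilinearly to finitely supported measures. The
multiplication is {\it associative} if $(x*y)*z=x*(y*z)$ as measures,
and $e$ is a {\it unit} if $e*x=x*e=[x,\dots,x]$ for all $x$.

\begin{definition}\label{def:group}
An {\bf $n$-valued group} is a set $X$ with an associative $n$-valued
multiplication, a unit $e$, and two maps $x\mapsto x^l$, $x\mapsto x^r$
such that
$$
e\in x^l*x,\qquad e\in x*x^r .
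$$
It is {\bf topological} if $X$ is a Hausdorff space, the multiplication
is continuous, and these two maps are continuous at $e$.
\end{definition}

The usual definition (see \cite{Buc}) is the special case
$x^l=x^r=\inv(x)$, with $\inv$ continuous everywhere. The extra freedom
will be useful in Proposition \ref{prop:inverse}. Note that
$e^l=e^r=e$.

In set-theoretic formulae, $x*y$ stands for the support of the measure,
and $A*B$ for the union of the sets $a*b$ with $a\in A$, $b\in B$. A
{\it subgroup} is a subset which contains $e$ and is closed under
products and both inversions. Continuity of the multiplication will be
used in the following form: for an open set $O$, the sets
\begin{equation}\label{eq:cont}
\{(x,y):\ (x*y)\cap O\ne\emptyset\},\qquad \{(x,y):\ x*y\subset O\}
\end{equation}
are open.

\begin{example}[Double coset groups, \cite{Buc}]
Let $G$ be a group, $H$ a finite subgroup whose order divides $n$, and
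$\pi:G\to H\backslash G/H$ the projection. The formula
\begin{equation}\label{eq:dc}
\pi(g)*\pi(g')=\frac1{|H|}\sum_{h\in H}\pi(ghg')
\end{equation}
defines an $n$-valued group, denoted by $G\dc H$. The only left or
right inverse of $\pi(g)$ is $\pi(g^{-1})$. If $G$ is a topological
group, then $G\dc H$ is topological in the quotient topology. If
$G=A\rtimes H$, then $G\dc H$ is the space of orbits $A/H$, called a
{\bf coset group}.
\end{example}

Topological groups are always assumed to be Hausdorff. We say that $H$
is {\it core-free} if it contains no nontrivial normal subgroup of $G$.

\begin{theorem}\label{th:main}
Let $X$ be a topological $n$-valued group.
\begin{itemize}
\item[(i)] There are a topological group $G$ and a finite subgroup $H$,
of order dividing $n$, such that $G\dc H$ is isomorphic, as a
topological $n$-valued group, to an open and closed subgroup of $X$.
\item[(ii)] If $X$ is connected, then $X\cong G\dc H$ with $H$
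core-free, and such a pair $(G,H)$ is unique up to isomorphism of
topological groups. The identity component $G_0$ of $G$ is open,
$G=G_0H$, and $H$ acts faithfully on $G_0$ by conjugation.
\end{itemize}
\end{theorem}

\subsection{The maximum principle}

\begin{lemma}\label{lemma:rev}
For each element $a$ of an $n$-valued group there are finite sets
$L(a)$, $R(a)$ such that for all $z,w$
$$
w\in a*z\ \Longrightarrow\ z\in L(a)*w,\qquad
w\in z*a\ \Longrightarrow\ z\in w*R(a).
$$
The set $L(a)$ is obtained from $a$ by products and left inversions,
and $R(a)$ by products and right inversions, following a rule which
depends only on $n$.
\end{lemma}

\begin{proof}
Put $B_0=\{a\}$, $P_0=\{e\}$ and
$$
B_{j+1}=\bigcup_{b\in B_j}b^l*b,\qquad
P_{j+1}=\bigcup_{b\in B_j}b^l*P_j,\qquad L(a)=P_1\cup\dots\cup P_n .
$$
Suppose that $w\in a*z$ and $z\notin L(a)*w$. We claim that for each
$j=0,\dots,n$ there is $b\in B_j$ such that the measure $b*z$ gives
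mass at least $(j+1)/n$ to the set $P_j*w$. For $j=0$ this is clear.
Let $j<n$ and let $b$ be such an element. Then $b^l*(b*z)$ gives mass
at least $(j+1)/n$ to $P_{j+1}*w$. This measure is the average of the
measures $c*z$ over $c\in b^l*b$. The term $c=e$ occurs and gives mass
zero to $P_{j+1}*w$. So some other term gives mass greater than
$(j+1)/n$, hence at least $(j+2)/n$. The claim follows, and for $j=n$
it is absurd. The set $R(a)$ is constructed symmetrically.
\end{proof}

In particular, the cardinalities of $L(a)$ and $R(a)$ are bounded in
terms of $n$. In the topological case, $L(a)$ lies in any prescribed
neighbourhood of $e$ once $a$ is close enough to $e$. Since a subgroup
containing $a$ contains $L(a)$ and $R(a)$, we also get

\begin{corollary}\label{cor:orbits}
Let $Y$ be a subgroup of an $n$-valued group $X$.
\begin{itemize}
\item[(a)] The orbits $Y*z$ form a partition of $X$, and so do the
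orbits $z*Y$.
\item[(b)] If $w\in x*z$ and two of the elements $w,x,z$ lie in $Y$,
then so does the third.
\end{itemize}
\end{corollary}

\begin{lemma}\label{lemma:open}
Let $X$ be a topological $n$-valued group and $x,y\in X$.
\begin{itemize}
\item[(a)] If $V$ is a neighbourhood of $e$, then $y*V$ and $V*y$ are
neighbourhoods of $y$. If $O$ is open, then $x*O$ and $O*x$ are open.
\item[(b)] If $Z$ is nowhere dense, then so is
$\{y:\ (x*y)\cap Z\ne\emptyset\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a=y^l$. Choose neighbourhoods $U$ of $y$ and $W\subset V$ of
$e$ such that $d*W$ is disjoint from $U$ for every $d\in L(a)$ other
than $y$. If $z\in U$ is close enough to $y$, then $a*z$ contains a
point $w\in W$. Thus $z\in d*w$ with $d\in L(a)$, and necessarily
$d=y$. So $y*V$ is a neighbourhood of $y$. If $z\in x*y$ with $y\in O$,
and $V$ is so small that $y*V\subset O$, then $z*V\subset x*O$. So
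$x*O$ is open. The other two statements are symmetric.

(b) In a given nonempty open set choose $y_0$ for which $x*y_0$ has the
largest number of distinct points, and surround these points by
disjoint open sets $U_1,\dots,U_k$. For $y$ in a small open
neighbourhood $O$ of $y_0$, the set $x*y$ meets every $U_i$, and hence
consists of exactly one point $f_i(y)$ in each $U_i$. The maps $f_i$
are continuous by (\ref{eq:cont}). They are open by (a), because
$f_i(O')=(x*O')\cap U_i$ for $O'\subset O$. Therefore the sets
$f_i^{-1}(Z)$ are nowhere dense.
\end{proof}

\section{Generically free groups and double cosets}\label{sec:free}

\subsection{Generic elements}

No topology is involved in this subsection or in the next one.

\begin{definition}
An element $y$ of an $n$-valued group {\bf separates} a subset $F$ if
no product $y*d$ contains two distinct elements of $F$. An $n$-valued
group $X$ is {\bf generically free} if for every finite $F\subset X$
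there is $y\in X$ such that all elements of $F*y$ separate $F$.
\end{definition}

It is convenient to meet all these conditions at once in an ultrapower.
An ultrapower $X_1$ of $X$ is an $n$-valued group which contains $X$ as
a subgroup. By the theorem of \L o\'s, a first order formula holds in
$X_1$ if and only if it holds on a set of indices belonging to the
ultrafilter. We call $z\in X_1$ {\it generic over $X$} if every element
of $X*z$ separates the subset $X$ of $X_1$.

If such a $z$ exists, then $X$ is generically free by the theorem of
\L o\'s. Conversely, let $X$ be generically free. Then the sets of
admissible elements $y$, for all finite $F$, belong to one ultrafilter
on $X$, and the class of the identity map of $X$ is generic over $X$.
Moreover, every ultrapower of $X$ is again generically free, since for
each cardinality of $F$ the condition is a first order sentence.

\begin{lemma}\label{lemma:free}
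Let $X$ be a subgroup of an $n$-valued group $X_1$, and let
$z,d\in X_1$ satisfy $(z*d)\cap X=\{e\}$. Then for $x\in X$
$$
(z'*d)\cap X=\{x\}\ \ \mbox{if } z'\in x*z,\qquad
(z*d')\cap X=\{x\}\ \ \mbox{if } d'\in d*x .
$$
In particular, if $z$ separates $X$, then the sets $x*z$, $x\in X$, are
pairwise disjoint.
\end{lemma}

\begin{proof}
An element $u$ of $(z'*d)\cap X$ lies in $x*v$ for some $v\in z*d$. By
Corollary \ref{cor:orbits} we have $v\in X$, so $v=e$ and $u=x$. On the
other hand, $z\in b*z'$ for some $b\in X$. Hence $e\in b*u$ for some
$u\in z'*d$, and this $u$ lies in $X$ by the same corollary. The second
formula is symmetric to the first. For the last statement take $d=z^r$.
\end{proof}

\subsection{Reconstruction of the group}

Let $X$ be generically free. Take an ultrapower $X_1$ of $X$ with an
element $z$ generic over $X$, and an ultrapower $X_2$ of $X_1$ with an
element $w$ generic over $X_1$. Consider the orbits
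$$
M=X*z\subset X_1,\qquad M'=X*w\subset X_2 .
$$
By Corollary \ref{cor:orbits} and Lemma \ref{lemma:free}, for any two
points $\alpha,\beta$ of one of these orbits there is exactly one
element $\rho(\alpha,\beta)\in X$ such that
$$
\alpha\in\rho(\alpha,\beta)*\beta .
$$
One may think of $\rho$ as a distance with values in $X$. It equals $e$
exactly when $\alpha=\beta$, and
\begin{equation}\label{eq:triangle}
\rho(\alpha,\gamma)\in\rho(\alpha,\beta)*\rho(\beta,\gamma).
\end{equation}
An {\it isomorphism} of orbits is a bijection $T$ which carries the
measure $x*\gamma$ to $x*T(\gamma)$, for all $x\in X$ and all $\gamma$.
It preserves $\rho$.

\begin{lemma}\label{lemma:transport}
Let $\alpha,\beta\in M$ and $\alpha',\beta'\in M'$ satisfy
$\rho(\alpha,\beta)=\rho(\alpha',\beta')$. Then there is an isomorphism
$T:M\to M'$ with $T(\alpha)=\alpha'$, $T(\beta)=\beta'$.
\end{lemma}

\begin{proof}
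Put $x=\rho(\alpha,\beta)$ and $d=\beta^r$. Then
$(\beta*d)\cap X=\{e\}$, and $x\in\alpha*d$ by Lemma \ref{lemma:free}.
Thus $\alpha'\in x*\beta'\subset\alpha*(d*\beta')$, and we can choose
$$
c\in d*\beta'\quad\mbox{with}\quad \alpha'\in\alpha*c .
$$
The map $T$ will be a branch of the multiplication by $c$ from the
right.

For $\gamma\in M$ let $m(\gamma)$ be the mass of $M'$ with respect to
$\gamma*c$. Both $M'$ and its complement are stable under left
multiplication by $X$. So the identity
\begin{equation}\label{eq:assoc}
(y*\gamma)*c=y*(\gamma*c),\qquad y\in X,
\end{equation}
shows that the average of $m$ over $y*\gamma$ equals $m(\gamma)$. The
function $m$ takes finitely many values. Applying this at a point of
maximum, we see that $m$ is constant. It is positive because
$m(\alpha)>0$.

Next we show that $(\gamma*c)\cap M'$ is a single point. Let
$\gamma',\gamma''$ belong to it. By Lemma \ref{lemma:rev},
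$c\in d_1*\gamma'$ for some $d_1\in L(\gamma)\subset X_1$. Hence
$$
\gamma',\gamma''\in(\gamma*d_1)*\gamma' .
$$
Since $\gamma'$ separates $X_1$, the sets $u*\gamma'$, $u\in X_1$, are
pairwise disjoint. Therefore $\gamma*d_1$ contains both $e$ and
$\rho(\gamma'',\gamma')$. Since $\gamma$ separates $X$, these two
elements coincide, and $\gamma''=\gamma'$.

Denote this point by $T(\gamma)$. Restricting (\ref{eq:assoc}) to $M'$
and dividing by the constant $m$, we find that $T$ carries $y*\gamma$
to $y*T(\gamma)$. So $T$ is onto. It preserves $\rho$, and hence is
injective. By construction $T(\alpha)=\alpha'$. Finally,
$T(\beta)\in\beta*c\subset(\beta*d)*\beta'$. As $\beta'$ separates
$X_1$, the element $\rho(T(\beta),\beta')$ lies in
$(\beta*d)\cap X=\{e\}$. Thus $T(\beta)=\beta'$.
\end{proof}

Let $G=\Aut(M)$. Composing two isomorphisms given by the lemma, we see
that {\it for each $x\in X$ the group $G$ is transitive on the pairs
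$(\alpha,\beta)$ with $\rho(\alpha,\beta)=x$}. Taking $x=e$ shows that
it is transitive on $M$. We write $o$ for $z$ regarded as the base
point of $M$, and $H$ for its stabilizer.

\begin{lemma}\label{lemma:dist}
For every finite $A\subset M$ there is $\beta\in M$ such that the
elements $\rho(\alpha,\beta)$, $\alpha\in A$, are pairwise distinct.
\end{lemma}

\begin{proof}
Consider the following condition on $y$: for all $\alpha\ne\alpha'$ in
$A$ and all $y'\in\rho(\alpha,o)*y$ we have
$y'\notin\rho(\alpha,\alpha')*y'$. It is a first order condition with
parameters in $X$, and $z$ satisfies it by Lemma \ref{lemma:free}. So
some $y\in X$ satisfies it. Since $G$ is transitive, there is $\beta$
with $\rho(o,\beta)=y$. By (\ref{eq:triangle}), the element
$y'=\rho(\alpha,\beta)$ lies both in $\rho(\alpha,o)*y$ and in
$\rho(\alpha,\alpha')*\rho(\alpha',\beta)$. Hence
$\rho(\alpha',\beta)\ne y'$.
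\end{proof}

\begin{theorem}\label{th:algebraic}
An $n$-valued group $X$ is generically free if and only if
$X\cong G\dc H$, where $|H|$ divides $n$ and every $h\in H$, $h\ne1$,
has infinitely many conjugates in $G$. Such a pair $(G,H)$ is unique up
to an isomorphism which commutes with the projections onto $X$.
\end{theorem}

\begin{proof}
Let $X$ be generically free, and let $G,H$ be as above. Given
nontrivial elements $g_1,\dots,g_k$ of $G$, choose $\alpha_i$ with
$g_i\alpha_i\ne\alpha_i$ and apply Lemma \ref{lemma:dist} to the set of
all $\alpha_i$ and $g_i\alpha_i$. The resulting point $\beta$ is moved
by every $g_i$. This has two consequences.

First, each point of $M$ is fixed by some conjugate of a given
$h\in H$. So $h\ne1$ has infinitely many conjugates.

Second, any finite subset of $H$ is mapped injectively by
$h\mapsto h\beta$ for a suitable $\beta$. The orbit $H\beta$ is the
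support of $\rho(\beta,o)*o$ and has at most $n$ points. Thus
$|H|\le n$, and $H$ has a free orbit. The measure $\rho(\beta,o)*o$ is
$H$-invariant, so it is uniform on $H\beta$, and its weights are
multiples of $1/n$. For a free orbit this shows that $|H|$ divides $n$.

By the transitivity on pairs, the map
$$
\pi(g)=\rho(o,go)=\rho(g^{-1}o,o)
$$
induces a bijection of $H\backslash G/H$ onto $X$. We have just seen
that $\pi(g)*o=|H|^{-1}\sum_h hg^{-1}o$. Therefore
$$
\pi(g)*(\pi(g')*o)=\frac1{|H|^2}\sum_{h,h'\in H}h'g'^{-1}hg^{-1}o
=\frac1{|H|}\sum_{h\in H}\pi(ghg')*o .
$$
The measures $x*o$ have disjoint supports, and (\ref{eq:dc}) follows.

Conversely, let $X=G\dc H$ be as in the statement. For $h\in H$,
$h\ne1$, and $k\in G$, the set $\{g:\ ghg^{-1}=k\}$ is empty or is a
coset of a subgroup of infinite index. By B.~H.~Neumann's lemma
\cite{Neu}, finitely many such cosets cannot cover a group. Hence some
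ultrapower $G_1$ of $G$ contains an element $\zeta$ with
\begin{equation}\label{eq:zeta}
\zeta h\zeta^{-1}\notin G\quad\mbox{for all } h\in H,\ h\ne1 .
\end{equation}
The corresponding ultrapower of $X$ is $X_1=G_1\dc H$. Put
$z=\pi(\zeta)$. For each $\delta\in G_1$, at most one of the elements
$\zeta h\delta$ lies in $G$, by (\ref{eq:zeta}). So $z$ separates $X$.
The orbit $M=X*z$ consists of the points $\pi(g^{-1}\zeta)$, $g\in G$,
and each $g^{-1}\zeta$ also satisfies (\ref{eq:zeta}). Thus $z$ is
generic over $X$, and $X$ is generically free.

It remains to prove uniqueness. By (\ref{eq:zeta}), the map
$gH\mapsto\pi(g^{-1}\zeta)$ is a bijection of $G/H$ onto $M$. Through
it $G$ acts transitively on $M$ by automorphisms, and
$\rho(o,go)=\pi(g)$. The kernel of the action is a finite normal
subgroup contained in $H$, so it is trivial. The stabilizer of $o$ in
$\Aut(M)$ has a free orbit, and its subgroup $H$ is transitive on that
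orbit. Therefore the two coincide, and $G=\Aut(M)$. Given a second pair
$(G',H')$, choose $\zeta$ and $\zeta'$ by means of one ultrafilter on
$G\times G'$. Then both orbits lie in the same $X_1$. By Lemma
\ref{lemma:transport} both are isomorphic to $M'$, with the base points
going to $w$. This gives the required isomorphism of $G$ onto $G'$.
\end{proof}

\subsection{Reconstruction of the topology}

\begin{proposition}\label{prop:topology}
Let $X$ be a generically free topological $n$-valued group, and let
$(G,H)$ be the pair from Theorem \ref{th:algebraic}. There is exactly
one Hausdorff group topology on $G$ whose quotient topology on $X$ is
the given one.
\end{proposition}

\begin{proof}
For a finite set $A\subset M$ and a neighbourhood $V$ of $e$ put
$$
U(A,V)=\{g\in G:\ \rho(\alpha,g\alpha)\in V\ \mbox{ for all }\alpha\in A\}.
$$
From (\ref{eq:triangle}) and $\rho(\beta,\alpha)=\rho(\alpha,\beta)^r$
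we get
$$
\aligned
&U(A,V)\,U(A,V)\subset U(A,V*V),\qquad U(A,V)^{-1}\subset U(A,V^r),\\
&g\,U(A,V)\,g^{-1}=U(gA,V).
\endaligned
$$
The intersection of all these sets is $\{1\}$. So they form a base at
$1$ of a Hausdorff group topology. The map $\pi$ is continuous, because
$\pi(gu)\in\pi(g)*\pi(u)$.

We show that $\pi(U(A,V))$ is a neighbourhood of $e$. The following
remark will be used twice. If a net $\rho(\gamma_i,\delta_i)$ converges
to $y$, then, after passing to a subnet, there are points $\gamma_i'$
with
\begin{equation}\label{eq:correct}
\rho(\gamma_i',\delta_i)=y,\qquad \rho(\gamma_i,\gamma_i')\to e .
\end{equation}
Indeed, by Lemma \ref{lemma:open}(a) we have
$\rho(\gamma_i,\delta_i)\in v_i*y$ along a subnet, with $v_i\to e$, and
then $\gamma_i\in v_i*(y*\delta_i)$.

Suppose that a net $x_i\to e$ stays outside $\pi(U(A,V))$. We may
assume that $HA=A$. Take $\beta$ from Lemma \ref{lemma:dist}, and
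points $o_i$ with $\rho(o,o_i)=x_i$. Then
$\rho(\beta,o_i)\to\rho(\beta,o)$ by (\ref{eq:triangle}). By
(\ref{eq:correct}) there are points $\beta_i$ with
$\rho(\beta_i,o_i)=\rho(\beta,o)$ and $\rho(\beta,\beta_i)\to e$.
Choose $g_i\in G$ such that
$$
g_io=o_i,\qquad g_i\beta=\beta_i .
$$
Thus $\pi(g_i)=x_i$. For $\alpha\in A$, the elements
$\rho(g_i\alpha,o)\in\rho(\alpha,o)*x_i^r$ converge to
$\rho(\alpha,o)$. By (\ref{eq:correct}) and the finiteness of
$H\alpha$, along a subnet $\rho(g_i\alpha,\alpha')\to e$ for a fixed
$\alpha'\in H\alpha\subset A$. Now
$$
\rho(\alpha',\beta)\in
\rho(\alpha',g_i\alpha)*\rho(g_i\alpha,\beta_i)*\rho(\beta_i,\beta).
$$
The middle factor equals $\rho(\alpha,\beta)$, and the outer factors
tend to $e$. Hence $\rho(\alpha',\beta)=\rho(\alpha,\beta)$, and
$\alpha'=\alpha$ by the choice of $\beta$. Repeating this for the
finitely many points of $A$, we obtain some $g_i\in U(A,V)$, a
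contradiction.

If $U$ is a neighbourhood of $1$ invariant under conjugation by $H$,
then $\pi(gU)=\pi(gHU)=\pi(g)*\pi(U)$. This is a neighbourhood of
$\pi(g)$ by Lemma \ref{lemma:open}(a). So $\pi$ is open, and $X$
carries the quotient topology.

Let $\tau$ be another such topology on $G$. Since
$\rho(ko,gko)=\pi(k^{-1}gk)$, each $U(A,V)$ is a $\tau$-neighbourhood
of $1$. Conversely, take a symmetric neighbourhood $W$ of $1$ in our
topology with $W^2\cap H=\{1\}$. Let $U\subset W$ be a
$\tau$-neighbourhood of $1$ invariant under conjugation by $H$. Then
$\pi(U)$ is a neighbourhood of $e$, and
$U=W\cap UH=W\cap\pi^{-1}(\pi(U))$ is a neighbourhood of $1$ in our
topology.
\end{proof}

\section{Continuity and generic freeness}\label{sec:open}

In this section $X$ is an arbitrary topological $n$-valued group.

\subsection{A neighbourhood of the unit}

Recall that, for $s\ne s'$, the set $Z(s,s')$ consists of the elements
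which do not separate $\{s,s'\}$.

\begin{lemma}\label{lemma:closed}
The sets $Z(s,s')$ are closed and do not contain $e$.
\end{lemma}

\begin{proof}
The second statement is the axiom of the unit. Let $y\notin Z(s,s')$.
By (\ref{eq:cont}) there are neighbourhoods $U$ of $y$ and $O$ of the
finite set $L(y)*s$ such that no product $y'*d$ with $y'\in U$,
$d\in O$ contains both $s$ and $s'$. Choose a neighbourhood $V$ of $e$
with $L(y)*L(v)*s\subset O$ for all $v\in V$. Let $y'\in U\cap(v*y)$,
$v\in V$, and suppose that $s\in y'*d$. Then $s\in v*(y*d)$, so that
$d\in L(y)*L(v)*s\subset O$ and $s'\notin y'*d$. Thus the neighbourhood
$U\cap(V*y)$ of $y$ is disjoint from $Z(s,s')$.
\end{proof}

Let $S$ be the largest open set which meets the interior of none of the
sets $Z(s,s')$. Each intersection $Z(s,s')\cap S$ is nowhere dense.
Since there may be infinitely many pairs $s,s'$, it is not obvious that
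$S$ is nonempty.

\begin{lemma}\label{lemma:unit}
The set $S$ contains $e$.
\end{lemma}

\begin{proof}
Let $\Phi(y)$ be the union of those products $y*d$ which contain $e$.
All such $d$ lie in $L(y)$, so the cardinality of $\Phi(y)$ is bounded
in terms of $n$. The set $Y_t=\{y:\ t\in\Phi(y)\}$ equals $X$ for $t=e$
and $Z(e,t)$ for $t\ne e$. In particular it is closed. We have
\begin{equation}\label{eq:phi}
s\in y*d\quad\Longrightarrow\quad
y*d\subset\Phi(y)*q\ \mbox{ for some } q\in R(s^r).
\end{equation}
Indeed, $e\in s*s^r\subset y*(d*s^r)$, so $e\in y*d_1$ for some
$d_1\in d*s^r$. Then $d\in d_1*q$ with $q\in R(s^r)$, and
$y*d\subset(y*d_1)*q$.

If $y\in Z(s,s')$, then (\ref{eq:phi}) gives $s\in t*q$ and
$s'\in t'*q$ with $t,t'\in\Phi(y)$. The elements $t,t'$ are not both
equal to $e$, and by Lemma \ref{lemma:rev} they lie in a finite set
which depends only on $s,s'$. So $Z(s,s')$ is covered by finitely many
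$Y_t$ with $t\ne e$. It is therefore enough to find a neighbourhood of
$e$ which meets the interior of no $Y_t$ with $t\ne e$.

Choose a nonempty open set $O_1$ for which the set
$$
K=\{t:\ O_1\subset Y_t\}
$$
has the largest possible cardinality. For $t\notin K$ the set
$Y_t\cap O_1$ is then nowhere dense. Let $b$ be a left inverse of a
point of $O_1$, so that $U=b*O_1$ is an open neighbourhood of $e$. Let
$Q$ be the union of the sets $R(s^r)$ over $s\in L(b)$; it is finite.
We claim that
\begin{equation}\label{eq:shift}
\Phi(y)\subset b*\Phi(y_1)*Q\quad\mbox{whenever } y\in b*y_1 .
\end{equation}
Indeed, if $e\in y*d\subset b*(y_1*d)$, then $y_1*d$ contains some
$s\in L(b)$, and (\ref{eq:phi}) applies to $y_1*d$.

Suppose that $Y_t$ contains a nonempty open set $O\subset U$. The
points $y_1\in O_1$ for which $b*y_1$ meets $O$ form a nonempty open
set. For each of them, (\ref{eq:shift}) gives $t_1\in\Phi(y_1)$ with
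$t\in b*t_1*Q$. By Lemma \ref{lemma:rev}, the last relation confines
$t_1$ to a finite set $E$ which does not depend on $y_1$. Choose $y_1$
outside the sets $Y_{u}$, $u\in E\setminus K$. Then $t_1\in K$, and so
$$
t\in b*K*Q .
$$
Thus $U$ meets the interiors of only finitely many $Y_t$. Those with
$t\ne e$ are closed and do not contain $e$. Removing them from $U$, we
get the required neighbourhood.
\end{proof}

\subsection{The open subgroup}

\begin{lemma}\label{lemma:product}
We have $S*S\subset S$.
\end{lemma}

\begin{proof}
The set $S*S$ is open by Lemma \ref{lemma:open}. Suppose that it meets
the interior of some $Z(s,s')$. By (\ref{eq:cont}), there are nonempty
open sets $O_1,O_2\subset S$ such that $y_1*y_2$ meets $Z(s,s')$ for
all $y_1\in O_1$, $y_2\in O_2$. Choose $y_1\in O_1$ which separates
$\{s,s'\}$, and then $y_2\in O_2$ which separates the finite set
$F=L(y_1)*\{s,s'\}$. For some $d$ we have $s,s'\in y_1*(y_2*d)$, that
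is,
$$
s\in y_1*u,\qquad s'\in y_1*u',\qquad u,u'\in y_2*d .
$$
Both $u$ and $u'$ lie in $F$, so $u=u'$. This contradicts the choice of
$y_1$.
\end{proof}

\begin{proposition}\label{prop:subgroup}
The set $X_0=\{x\in S:\ x^r\in S\}$ is an open and closed subgroup of
$X$, and it is generically free.
\end{proposition}

\begin{proof}
By Lemmas \ref{lemma:product} and \ref{lemma:open}(b), the sets
\begin{equation}\label{eq:bad}
\{y\in S:\ (x*y)\cap Z(s,s')\ne\emptyset\},\qquad x\in S,\ s\ne s',
\end{equation}
are nowhere dense. Take an ultrafilter on $X$ which contains $S$ and
all dense open sets. Let $z$ be the class of the identity map in the
corresponding ultrapower. Then every element of $S*z$ separates $X$.

We show first that each $x\in S$ has only one right inverse in $X$. Let
$e\in x*b_i$, $i=1,2$. Put $d=z^r$ and take $z'\in x*z$. By Lemma
\ref{lemma:free} we have $x\in z'*d$, so that $e\in z'*d_i$ for some
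$d_i\in d*b_i$. By Corollary \ref{cor:orbits}, $d_2\in d_1*u$ with
$u\in X$. Since $z'$ separates $X$, Lemma \ref{lemma:free} applies to
the pair $z',d_1$ and gives $(z'*d_2)\cap X=\{u\}$. Hence $u=e$ and
$d_1=d_2$. The same lemma gives $(z*d_i)\cap X=\{b_i\}$, and so
$b_1=b_2$.

It follows that
\begin{equation}\label{eq:back}
x\in S,\quad \alpha\in S*z,\quad \beta\in x*\alpha
\quad\Longrightarrow\quad \alpha\in x^r*\beta .
\end{equation}
Indeed, $\alpha\in b*\beta$ for some $b\in X$, so
$\beta\in(x*b)*\beta$. As $\beta\in S*z$ separates $X$, this forces
$e\in x*b$, that is, $b=x^r$.

Applying (\ref{eq:back}) with $\alpha=z$ we get $z\in(x^r*x)*z$, and
hence $e\in x^r*x$. If $x\in X_0$, the uniqueness of the right inverse
of $x^r$ gives $(x^r)^r=x$. So $x^r\in X_0$.

Let $x\in x_1*x_2$ with $x_1,x_2\in X_0$; then $x\in S$. Choose
$\beta\in x*z$, and $\alpha\in x_2*z$ with $\beta\in x_1*\alpha$. By
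(\ref{eq:back}), $z$ lies both in $x^r*\beta$ and in
$(x_2^r*x_1^r)*\beta$. Since $\beta$ separates $X$, we get
$x^r\in x_2^r*x_1^r\subset S$. So $X_0$ is closed under products. For
$x\in X_0$ we now have $x^l\in R(x)\subset X_0$ by Lemma
\ref{lemma:rev}. Thus $X_0$ is a subgroup.

It is a neighbourhood of $e$, by Lemma \ref{lemma:unit} and the
continuity of $x\mapsto x^r$ at $e$. By Lemma \ref{lemma:open}(a) all
its orbits $X_0*y$ are open. They form a partition of $X$, so $X_0$ is
open and closed. Finally, $X_0$ is generically free, because finitely
many of the nowhere dense sets (\ref{eq:bad}) cannot cover it.
\end{proof}

\subsection{Connected groups}

\begin{lemma}\label{lemma:connected}
Let $G$ be a topological group and $H$ a finite core-free subgroup such
that $G\dc H$ is connected. Then $G_0$ is open, $G=G_0H$, and $H$ acts
faithfully on $G_0$. Every $h\in H$, $h\ne1$, has infinitely many
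conjugates, and the set
$$
G_{\rm reg}=\{g\in G:\ H\cap gHg^{-1}=\{1\}\}
$$
is open and dense.
\end{lemma}

\begin{proof}
The projection $\pi$ is open and closed. So any nonempty open and
closed subset of $G$ projects onto $G\dc H$, and therefore meets $H$.
Hence $G$ has finitely many components, and each of them is open and
meets $H$. The centralizer of $G_0$ in $H$ is normal in $G_0H=G$, so it
is trivial. Thus the centralizer of $h\ne1$ in $G$ is a closed subgroup
which is not open. It has infinite index and is nowhere dense. The
complement of $G_{\rm reg}$ is a finite union of cosets of such
centralizers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (i) follows from Proposition \ref{prop:subgroup}, Theorem
\ref{th:algebraic} and Proposition \ref{prop:topology}. The subgroup
$H$ obtained in this way is core-free, since its nontrivial elements
have infinitely many conjugates. If $X$ is connected, then $X_0=X$. By
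Lemma \ref{lemma:connected}, any presentation of $X$ with a core-free
$H$ is of the kind described in Theorem \ref{th:algebraic}. So the pair
is unique by that theorem, and its topology is unique by Proposition
\ref{prop:topology}. The remaining assertions are contained in Lemma
\ref{lemma:connected}.
\end{proof}

From now on, $(G,H)$ denotes the pair attached to a connected $X$ by
Theorem \ref{th:main}(ii). Its uniqueness decides which connected
groups are coset groups.

\begin{corollary}\label{cor:coset}
Let $X$ be a connected topological $n$-valued group.
\begin{itemize}
\item[(a)] $X$ is a coset group of a topological group if and only if
$H\cap G_0=\{1\}$. In that case $X=G_0/H$.
\item[(b)] $X$ is commutative if and only if it is the coset group of a
connected abelian topological group by a finite group of automorphisms.
\end{itemize}
\end{corollary}

\begin{proof}
(a) If $H\cap G_0=\{1\}$, then $G=G_0\rtimes H$. Conversely, let
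$X=A/B$ with a finite $B\subset\Aut(A)$. Then $B$ is core-free in
$A\rtimes B$. By uniqueness $(G,H)\cong(A\rtimes B,B)$, and
$G_0\subset A$.

(b) Let $X$ be commutative and $u\in G_{\rm reg}$. For every $v\in G$
we have $uv=h_1vh_2uh_3$ with some $h_i\in H$. For $v$ close to $1$,
only triples with $u=h_1h_2uh_3$ can occur, and for these $h_3=1$ and
$h_2=h_1^{-1}$. So a neighbourhood of $1$ is covered by the
centralizers of the elements $h^{-1}u$, $h\in H$. One of these closed
subgroups has an interior point, and hence contains $G_0$. Thus
$G_{\rm reg}\subset HC$, where $C$ is the centralizer of $G_0$. By
density $G=HC$, so the closed subgroup $C$ is open and contains $G_0$.
Therefore $G_0$ is abelian, and $H\cap G_0=\{1\}$ because $H$ acts
faithfully on $G_0$. The converse is clear.
\end{proof}

For instance, the example of \cite{Pos} is $G\dc H$, where $G$ is the
affine group of the complex line and $H$ is generated by $z\mapsto-z$.
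Here $G$ is connected, which explains why this is not a coset group of
a topological group.

\section{Lie groups, spheres and the Kowalevski equation}\label{sec:lie}

\subsection{Hilbert's fifth problem}

By the theorem of Gleason, Montgomery and Zippin (see \cite{MZ}), a
locally Euclidean topological group is a Lie group. Here is its
$n$-valued counterpart.

\begin{theorem}\label{th:hilbert}
Let $X$ be a connected topological $n$-valued group which has a
nonempty open subset homeomorphic to $\mathbb R^d$. Then
$X\cong G\dc H$, where $G$ is a $d$-dimensional Lie group with finitely
many components and $H$ is a subgroup whose order divides $n$. If $X$
is compact, then so is $G$.
\end{theorem}

\begin{proof}
The finite group $H\times H$ acts freely on $G_{\rm reg}$, so $\pi$ is
a local homeomorphism there. Since $G_{\rm reg}$ is dense, some point
of $G$ has a neighbourhood homeomorphic to $\mathbb R^d$. Hence every
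point has one, and $G$ is a Lie group. The map $\pi$ is closed and has
finite fibres, so $G$ is compact if $X$ is.
\end{proof}

Thus $X$ is the underlying space of a real analytic orbifold, and the
values of the product are given by the analytic maps
$(g,g')\mapsto ghg'$. The stabilizer of $1\in G$ in $H\times H$ is the
diagonal. So, by means of the exponential map,
\begin{equation}\label{eq:local}
\mbox{$X$ near $e$ is homeomorphic to $\mathfrak g/\Ad(H)$ near $0$,}
\end{equation}
where $\mathfrak g$ is the Lie algebra of $G$, on which $H$ acts
faithfully.

\subsection{Multivalued groups on closed manifolds}

Manifolds below are topological, connected and without boundary. On a
closed orientable manifold the axiom of the inverse can be omitted.

\begin{proposition}\label{prop:inverse}
A continuous associative $n$-valued multiplication with a unit on a
closed orientable manifold $X$ makes it a topological $n$-valued group.
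\end{proposition}

\begin{proof}
Let $d=\dim X>0$ and $0\ne\omega\in H^d(X;\mathbb Q)$. The rational
cohomology of a symmetric power is the symmetric part of the cohomology
of the Cartesian power. So $\sum_i\mathrm{pr}_i^*\,\omega$ defines a
class $\Omega$ on $(X)^n$, which vanishes on $(X\setminus\{e\})^n$. The
map $y\mapsto x*y$ is homotopic to $y\mapsto e*y$, so it pulls $\Omega$
back to $n\omega\ne0$. Hence $e\in x*x^r$ for some $x^r$. Any limit
point $y$ of $x^r$, as $x\to e$, satisfies $e\in e*y$. By compactness
$x^r\to e$. Left inverses are obtained in the same way.
\end{proof}

The only spheres of positive dimension which are topological groups are
$S^1$ and $S^3$. Gugnin showed that all of them carry a two-valued
multiplication with a unit \cite{Gu2}. He also represented $S^d$ as a
quotient of the torus $T^d$ by a group of order $2^{d-1}$ \cite{Gu1},
which makes it a $2^{d-1}$-valued group. It turns out that
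associativity does require this exponential number of values.

\begin{theorem}\label{th:spheres}
Let $X$ be a closed $d$-dimensional manifold with $b_3(X)=0$. Every
topological $n$-valued group on $X$ is a coset group $T^d/H$, and
$$
n\sum_i b_i(X)\ge 2^d .
$$
For $d\ge1$, $d\ne3$, the least $n$ for which $S^d$ is a topological
$n$-valued group is $2^{d-1}$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:hilbert}, $G$ is a compact Lie group. The group
$H\times H$ permutes its components transitively. If $(h,h')$ preserves
$G_0$, then $hh'^{-1}\in G_0$, and the map $g\mapsto hgh'^{-1}$ of
$G_0$ is homotopic to the conjugation by $h$. Therefore
$$
H^*(X;\mathbb R)=H^*(G;\mathbb R)^{H\times H}=H^*(G_0;\mathbb R)^H .
$$
If $G_0$ were not abelian, the Killing form $\kappa$ would give a
nonzero bi-invariant $3$-form $\kappa([\xi_1,\xi_2],\xi_3)$. Its class
is nonzero and is preserved by all automorphisms, contrary to
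$b_3(X)=0$. So $G_0=T^d$. As $H$ acts faithfully on it, $X=T^d/H$ with
$H\subset GL_d(\mathbb Z)$. A real matrix $h$ of finite order has
$\det(1+h)\ge0$, and hence
$$
\sum_i b_i(X)=\dim(\Lambda^*\mathbb R^d)^H
=\frac1{|H|}\sum_{h\in H}\det(1+h)\ge\frac{2^d}{|H|}\ge\frac{2^d}{n}.
$$
For the sphere this gives $n\ge2^{d-1}$. The bound is attained by
Gugnin's example. Let $H$ change the signs of an even number of
coordinates of $T^d=(\mathbb R/\mathbb Z)^d$. Then $T^d/H$ consists of
two copies of the cube $[0,1/2]^d$ glued along the boundary.
\end{proof}

For two-valued groups we can treat all closed manifolds.

\begin{theorem}\label{th:two}
A closed manifold which carries a topological two-valued group is
finitely covered by $K$ or by $S^2\times K$, where $K$ is a compact
connected Lie group. A closed simply connected manifold carries such a
group if and only if it is homeomorphic to $K$ or to $S^2\times K$,
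with $K$ compact and simply connected.
\end{theorem}

\begin{proof}
If $H$ is trivial, then $X=G$. Let $H=\{1,h\}$, and let
$\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ be the decomposition
into the eigenspaces of $\Ad(h)$, with $k=\dim\mathfrak g_-\ge1$. By
(\ref{eq:local}), near $e$ the space $X$ is the product of
$\mathfrak g_+$ and the cone over $\mathbb{RP}^{k-1}$. Its integral
local homology at $e$ is that of a manifold only if $k=2$. So the ideal
$\mathfrak g_1=\mathfrak g_-+[\mathfrak g_-,\mathfrak g_-]$ has
dimension $2$ or $3$. Since $G$ is compact, $\mathfrak g_1$ is central
in the first case and is isomorphic to $\mathfrak{su}(2)$ in the
second. Let $G_1$ be the corresponding connected subgroup, and put
$N=G_1H$.

In the first case $G_1$ is the identity component of the group of
central elements of $G_0$ inverted by $h$, so it is a two-dimensional
torus. Let $K$ be the identity component of the centralizer of $h$. In
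the second case $G_1$ is $SU(2)$ or $SO(3)$. Let $K$ be the identity
component of its centralizer; $h$ acts trivially on $K$, since it acts
trivially on $\mathfrak g/\mathfrak g_1$. In both cases $K$ is compact
and commutes with $N$, the group $N\cap K$ is finite, and $G=NK$. Hence
$X$ is the quotient of $(N\dc H)\times K$ by $N\cap K$. This action is
free, because it is free on the second factor.

In the first case $N\dc H=T^2/\{\pm1\}=S^2$. In the second case we may
assume that $h$ acts on $G_1$ as the conjugation by the quaternion $i$.
Write unit quaternions as $z_1+z_2j$. If $h\notin G_1$, then $N\dc H$
is the quotient of $S^3$ by the maps $(z_1,\pm z_2)$ or by the maps
$(\pm z_1,\pm z_2)$. Both quotients are homeomorphic to $S^3$. If
$h\in G_1$, then $G_1=SO(3)$, and the latter quotient has to be divided
further by $(z_1,z_2)\mapsto(iz_1,iz_2)$, which acts on it as the
antipodal map. So in the second case $X$ is finitely covered by the Lie
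group $S^3\times K$.

If $X$ is simply connected, these coverings are homeomorphisms.
Conversely, $K$ with the doubled multiplication and
$(T^2/\{\pm1\})\times K$ are two-valued groups.
\end{proof}

The cohomological obstructions of Buchstaber and Rees \cite{BR} leave a
list of simply connected four-manifolds which might carry a two-valued
multiplication (see \cite{Pan} and \cite[Section 17]{BGV}). Since there
are no compact simply connected Lie groups of dimension $2$ or $4$,
Theorem \ref{th:two} and Proposition \ref{prop:inverse} settle the
associative case.

\begin{corollary}
No closed simply connected four-manifold admits a continuous
associative two-valued multiplication with a unit.
\end{corollary}

\subsection{Surfaces, the Kowalevski equation and the Poncelet theorem}

\begin{theorem}\label{th:surfaces}
Every topological $n$-valued group on a connected surface without
boundary is obtained, by repeating all values the same number of times,
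from a two-dimensional Lie group or from one of the following coset
groups:
\begin{itemize}
\item[(a)] $\mathbb C/\mathbb Z_k$, $k\ge2$, the group on the plane
with the law
$$
x*y=\bigl[(\sqrt[k]{x}+\varepsilon\sqrt[k]{y})^k:\ \varepsilon^k=1\bigr];
$$
\item[(b)] $(\mathbb C/\mathbb Z)/\mathbb Z_2$, the group on the plane
with the law
$$
x*y=\bigl[xy\pm\sqrt{(x^2-1)(y^2-1)}\,\bigr];
$$
\item[(c)] $\Gamma/\mathbb Z_k$, the group on the sphere given by an
elliptic curve $\Gamma$ and its automorphism of order $k=2,3,4$ or $6$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $\dim\mathfrak g=2$, and $H$ is a finite subgroup of $O(2)$. By
(\ref{eq:local}) it contains no reflections, as the surface has no
boundary. If $H$ is trivial, then $X=G$. Otherwise $H$ is generated by
a rotation of order $k\ge2$. Every automorphism of the nonabelian
two-dimensional Lie algebra has the eigenvalue $1$, so $\mathfrak g$ is
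abelian. Thus $X=G_0/H$ and $G_0=\mathbb C/\Lambda$, where $\Lambda$ is
a discrete subgroup invariant under the $k$-th roots of unity. The
ranks $0,1,2$ of $\Lambda$ give the cases (a), (b), (c). The formulae
are written in the coordinates $x=u^k$ and $x=\cos2\pi u$.
\end{proof}

For $k=2$, case (a) is the group $p_2$, and case (c) is the group
$(\Gamma_2,\mathbb Z_2)$, in the notation of \cite{Dra}. In the latter
case the unit is $\infty$, and the product of $x=\wp(u)$ and $y=\wp(v)$
consists of the two roots $z=\wp(u\pm v)$ of the equation
\begin{equation}\label{eq:kow}
(x+y+z)(4xyz-g_3)=\Bigl(xy+yz+zx+\frac{g_2}{4}\Bigr)^2 .
\end{equation}
By \cite[Section 5.3]{Dra}, this is the operation defined, after
fractional-linear changes of variables, by the equation of a general
pencil of conics, and in particular by the Kowalevski fundamental
equation. Its associativity is the Poncelet theorem for triangles.

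The sphere $S^2$ is not a Lie group, and all elliptic curves are
isomorphic as topological groups. So Proposition \ref{prop:inverse} and
Theorem \ref{th:surfaces} give

\begin{corollary}
Fix $g_2,g_3\in\mathbb C$ with $g_2^3\ne27g_3^2$. Every continuous
associative two-valued multiplication with a unit on $S^2$ is carried
to the law (\ref{eq:kow}) by a homeomorphism of $S^2$ onto
$\mathbb{CP}^1$.
\end{corollary}

\medskip

{\bf Conclusion} {\it Behind every connected multivalued group there is
an ordinary group. On the two-dimensional sphere, continuity, a unit
and associativity leave only one two-valued law, that of Kowalevski and
Poncelet.}

\end{document}
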